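\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Col}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Map}{\mathcal{T}}

\title{Self-similar profiles for runaway evaporative cooling:\\
regularity and collapse of a trapped Boltzmann gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the kinetic equation of Luiten, Reynolds and Walraven for a
classical gas in a trap, from which all the atoms with energy above a
decreasing threshold are removed. Closure approximations of this equation
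predict a runaway regime, in which the temperature vanishes and the phase space
density diverges in finite time. We prove this prediction for the kinetic
equation itself, without closure or smallness assumptions. For a class of power
law traps containing the three-dimensional harmonic trap, we show that the
solutions remain bounded as long as the threshold is positive, and that an
explicit feedback rule drives every positive Lipschitz datum to zero temperature
in finite time. We also construct bounded self-similar profiles for every
efficiency exponent in the runaway range. The main tool is a localized
inequality for the Fisher information.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we consider the forced evaporation of a dilute gas confined by an
external potential. This cooling method was proposed by Hess \cite{He}, and it
was the last step in the production of Bose--Einstein condensates \cite{An}.

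The process can be described informally as follows. Every atom whose energy
exceeds a threshold $U$ leaves the trap. Elastic collisions keep producing such
atoms, and therefore the mean energy $T$ of the $N$ remaining ones decreases.
The threshold $U=U(t)$ is lowered so that evaporation does not stall. Suppose
that the density of states at energy $x$ is proportional to $x^a$; a harmonic
trap has $a=2$. If the gas keeps the shape of its energy distribution, then its
phase space density is of order $NT^{-a-1}$ and its collision rate is of order
$NT^{1-a}$. If moreover $T\propto N^\alpha$, where $\alpha$ is called the
\emph{efficiency}, the collision rate increases during the cooling exactly when
\begin{equation}\label{crit}
\alpha\,(a-1)>1 .
\end{equation}
The process then accelerates and formally reaches $T=0$ in finite time. This is
known as \emph{runaway evaporation}.

The criterion \eqref{crit} is explained by Ketterle and van Druten \cite{KvD};
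see also \cite{DMK}, the scaling laws for optical traps in \cite{OH}, and the
experiment \cite{Hu}. The standard kinetic description is the equation
\eqref{eq} below, derived by Luiten, Reynolds and Walraven \cite{LRW} from the
Boltzmann equation for distributions which depend only on the energy. They
observed numerically that its solutions are close to a Boltzmann distribution
truncated at $U$, and they adopted this form as an assumption in order to obtain
closed equations. The models of \cite{DMK}, and recently \cite{Ar}, assume
instead complete thermalization between successive cuts.

To our knowledge it has not been proved that the kinetic equation has runaway
solutions, or that it has solutions obeying these scaling laws. Even the
boundedness of its solutions for a fixed threshold is not obvious. For $a>1$
the collision kernel is singular at low energies, and mass, energy and entropy
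do not control the collision rate. A small cold core might therefore collapse by
itself, independently of the threshold.

In this paper we prove the following results.
\begin{itemize}
\item If $1<a\le2$, solutions with positive Lipschitz data remain bounded as
long as $U(t)>0$, for every nonincreasing $U$ (Theorem \ref{th:reg}).
\item If $1<a\le 2$, for every $\alpha$ satisfying \eqref{crit} there is an
exact self-similar runaway solution with efficiency $\alpha$ and with a
positive Lipschitz profile (Theorems \ref{th:prof} and \ref{th:ss}).
\item If $a>1$, an explicit feedback rule for $U$ makes the phase space density
diverge in finite time for every positive Lipschitz datum. If $a\le2$ the
temperature vanishes at that time (Theorem \ref{th:run}). If $a\le1$ no choice
of $U$ produces a divergence in finite time (Proposition \ref{pr:no}).
\end{itemize}
The gas is classical and the equation is quadratic. The mechanism is thus
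different from the blow-up proved by Escobedo and Vel\'azquez \cite{EV} for the
Nordheim equation, which is due to the cubic bosonic terms.

Our regularity estimate uses the idea, due to Guillen and Silvestre \cite{GS}
for the Landau equation and to Imbert, Silvestre and Villani \cite{ISV} for the
Boltzmann equation, of computing the variation of the Fisher information on
pairs of particles. Those works concern conservative equations in the whole
velocity space. Here we prove the required inequality for the kernel of
\cite{LRW}, and we localize it, since our solutions jump to zero at the
threshold. The localization is also what allows us to treat the harmonic trap,
for which the Fisher information scales exactly like the collision rate.
Nonequilibrium profiles have been constructed from moment estimates and fixed
point theorems in \cite{GPV,EMR,JNV}. We follow this general strategy, with
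the fixed point index in a cone \cite{Am,FLN} as the topological tool. Our lower
bounds use the spreading property of the gain term, as in \cite{Ca,PW}.

The paper is organized as follows. Section \ref{s:eq} introduces the equation
and Section \ref{s:gen} collects its elementary properties. Section
\ref{s:reg} contains the estimate for the Fisher information and the regularity
theorem. The profiles are constructed in Section \ref{s:prof}, and the runaway
solutions in Section \ref{s:run}. Section \ref{s:ent} discusses their entropy.
We end with a table of results and some open questions.

\section{The kinetic equation for a trapped gas}\label{s:eq}

We denote by $x\ge0$ the energy of an atom. A potential in $\mathbb R^3$ which
is homogeneous of degree $k$ has a density of states proportional to $x^a$, with
\[
a=\frac12+\frac3k .
\]
Thus $1<a\le2$ corresponds to $2\le k<6$. Let $f(x)$ be the phase space density
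at energy $x$. For a constant cross section, and in suitable units, the
collision operator of \cite{LRW} is
\begin{align}
\Col[f](x)&=\frac1{x^a}\int_0^\infty\!\!\int_0^\infty
w(x,y,z)\,\big[f(y)f(z)-f(x)f(y+z-x)\big]\,dy\,dz,\label{col}\\
w(x,y,z)&=\big(\min\{x,y,z,y+z-x\}\big)_+^a .\nonumber
\end{align}
Forced evaporation is described by
\begin{equation}\label{eq}
\partial_tf=\Col[f]\quad\text{for }0\le x\le U(t),\qquad
f=0\quad\text{for }x>U(t).
\end{equation}
The integrals in \eqref{col} include the collisions in which an outgoing atom
has energy larger than $U$. The number of atoms, the energy and the temperature
are
\[
N=\int x^af\,dx,\qquad E=\int x^{a+1}f\,dx,\qquad T=\frac EN .
\]
We write $\Col[f]=G[f]-\nu[f]f$, where
\begin{equation}\label{Gnu}
G[f](x)=\iint W(x,y,z)f(y)f(z)\,dy\,dz,\qquad
\nu[f](x)=\int K(x,y)\,y^af(y)\,dy .
\end{equation}
With the notation $m=\min\{y,z\}$, $M=\max\{y,z\}$ and $s=y+z$, the kernels are
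\begin{align}
W(x,y,z)&=\frac{w(x,y,z)}{x^a}
=\min\Big\{1,\frac mx,\frac{(s-x)_+}{x}\Big\}^a,\label{W}\\
K(y,z)&=\frac1{(yz)^a}\int_0^sw(x,y,z)\,dx
=\frac1{M^a}\Big(M-\frac{a-1}{a+1}\,m\Big).\label{K}
\end{align}
They are extended by continuity to $x=0$. We often write $G$, $\nu$, $\Col$
without the argument $f$. The collision rate per atom is
$\bar\nu=N^{-1}\int\nu f x^a\,dx$.

\begin{definition}
A \emph{ramp} is a nonincreasing function $U:[0,t_U)\to(0,\infty)$, with
$t_U\le\infty$. A datum $f_0$ is \emph{admissible} if it is strictly positive
and Lipschitz on $[0,U(0)]$ and vanishes for $x>U(0)$. A \emph{solution} of
\eqref{eq} is a Borel function $f\ge0$, bounded on compact time intervals, which
vanishes for $x>U(t)$ and satisfies
$f(t,x)=f_0(x)+\int_0^t\Col[f(\tau)](x)\,d\tau$ for $x\le U(t)$.
\end{definition}

For $A,L>0$ the equation is invariant under
\begin{equation}\label{scal}
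f(t,x)\mapsto Af(At/L^2,Lx),\qquad U(t)\mapsto U(At/L^2)/L .
\end{equation}
Under this change $T^{a-1}/N$ transforms like a time interval. We write
$\|\cdot\|$ for the supremum norm in $x$.

\section{General properties of the solutions}\label{s:gen}

\subsection{The collision operator}

In the next two lemmas $f\ge0$ is bounded and vanishes for $x>U$. The fluxes of
evaporated atoms and energy are
\[
J_j=\int_U^{2U}x^{a+j}\,G(x)\,dx,\qquad j=0,1 .
\]

\begin{lemma}\label{le:basic}
Let $a>0$.
\begin{enumerate}
\item[(i)] $G$ is nonincreasing on $[0,\infty)$, and for $x,\delta\ge0$
\begin{equation}\label{Gb}
\Big(\int_x^\infty f\Big)^2\le G(x)\le\Big(\int_0^\infty f\Big)^2,
\qquad
\Big(\int_0^\delta f\Big)^2\le2\|f\|\int_0^\delta yf(y)\,dy .
\end{equation}
\item[(ii)] If $f\ge h$ on $[7\ell/8,\ell]$, then
$G(3\ell/2)\ge6^{-a}(h\ell/8)^2$.
\item[(iii)] $\int_0^Ux^{a+j}\,\Col\,dx=-J_j$ for $j=0,1$, and
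$UJ_0\le J_1\le2UJ_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{W}, $W$ is nonincreasing in $x$, $W\le1$, and $W=1$ for $x\le m$.
Moreover $(\int_0^\delta f)^2=2\int_0^\delta f(y)\int_0^yf(z)\,dz\,dy$. This
gives (i). For (ii), note that $W(3\ell/2,y,z)\ge6^{-a}$ if
$y,z\in[7\ell/8,\ell]$. Finally,
\[
\int_0^\infty x^{a+j}\,\Col\,dx
=\iint f(y)f(z)\int_0^sw(x,y,z)\,(x^j-y^j)\,dx\,dy\,dz=0,
\]
because $w$ is invariant under $x\mapsto s-x$ and under $y\leftrightarrow z$.
Since $\Col=G$ for $x>U$ and $G=0$ for $x>2U$, we obtain (iii).
\end{proof}

\begin{lemma}\label{le:lip}
Let $a>1$. Then
\begin{gather}
\tfrac2{a+1}\max\{x,y\}^{1-a}\le K(x,y)\le\max\{x,y\}^{1-a},\qquad
|\partial_xK|\le(a-1)\max\{x,y\}^{-a},\label{Kb}\\
\nu(x)\le\min\Big\{Nx^{1-a},\int yf\,dy\Big\},\qquad
G(x)\le2^{a+1}N^2x^{-2a}.\label{nub}
\end{gather}
The functions $G$ and $\nu$ are Lipschitz on $[0,U]$, with norms bounded in
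terms of $a$, $U$ and $\|f\|$.
\end{lemma}

\begin{proof}
Formula \eqref{K} gives \eqref{Kb}, and hence the statements about $\nu$. The
bound for $G$ follows from $W\le(m/x)^a\,1_{\{M\ge x/2\}}$. Next,
\begin{equation}\label{dW}
|\partial_xW|\le\frac ax\,W\,1_{\{m<x\}}
+\frac{a(s-x)^{a-1}}{x^a}\,1_{\{M<x<s\}} .
\end{equation}
The first term contributes at most $2U\|f\|^2$ to $|G'|$. In the second one
$M\in[x/2,x]$ and $M>x-m$. Integrating first in $M$, its contribution is at most
\begin{equation}\label{H}
H(x)=\frac2{x^a}\Big(\int_0^xy^af\,dy\Big)\sup_{[x/2,x]}f ,
\end{equation}
and $H\le2U\|f\|^2$ on $[0,U]$.
\end{proof}

\subsection{Local well posedness and moment equations}

\begin{proposition}\label{pr:loc}
Let $a>0$, let $U$ be a ramp and let $f_0$ be admissible. There is a unique
maximal solution, defined on $[0,t_{\max})$. If $t_{\max}<t_U$, then
$\|f(t)\|\to\infty$ as $t\to t_{\max}$. If $a>1$, then $f(t)$ is strictly
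positive and Lipschitz on $[0,U(t)]$, uniformly on compact time intervals. For
$t_1<t_2<t_{\max}$,
\begin{equation}\label{mom}
N(t_1)-N(t_2)\ge\int_{t_1}^{t_2}J_0\,dt,\qquad
E(t_1)-E(t_2)\ge U(t_2)\big(N(t_1)-N(t_2)\big).
\end{equation}
\end{proposition}

\begin{proof}
For $x\le U(t)$ the equation is equivalent to
\begin{equation}\label{duh}
f(t,x)=f_0(x)\,e^{-\int_0^t\nu(\tau,x)d\tau}
+\int_0^tG(\tau,x)\,e^{-\int_\tau^t\nu(\tau',x)d\tau'}\,d\tau .
\end{equation}
Since $W\le1$ and $y^aK(x,y)\le x+y$, the maps $G$ and $\nu$ are Lipschitz on
bounded sets for the supremum norm. Hence \eqref{duh} is solved by contraction
among nonnegative bounded functions, for a time depending only on upper bounds
for $U(0)$ and $\|f_0\|$. This gives existence, uniqueness and the continuation
criterion. Positivity and the Lipschitz bound follow from \eqref{duh} and Lemma
\ref{le:lip}.

Let $g(x)=f(t_1,x)+\int_{t_1}^{t_2}1_{\{x\le U(t)\}}\Col(t,x)\,dt$. For
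$x\le U(t_2)$ we have $g=f(t_2)$. For $U(t_2)<x\le U(t_1)$, $g(x)$ is the value
of $f(\cdot,x)$ when the threshold reaches $x$, so it is nonnegative. By Lemma
\ref{le:basic}(iii),
\[
\int x^{a+j}\big(f(t_1)-f(t_2)\big)dx
=\int_{t_1}^{t_2}J_j\,dt+\int_{x>U(t_2)}x^{a+j}g\,dx,\qquad j=0,1,
\]
and \eqref{mom} follows.
\end{proof}

Combining \eqref{duh} and \eqref{Gb} we obtain
$\|f(t)\|\le\|f_0\|+2\int_0^t\|f(\tau)\|\int xf(\tau,x)\,dx\,d\tau$, whence
\begin{equation}\label{gron}
\|f(t)\|\le\|f_0\|\exp\Big(2\int_0^t\!\!\int xf(\tau,x)\,dx\,d\tau\Big).
\end{equation}

\begin{proposition}\label{pr:no}
If $0<a\le1$, then for every ramp $t_{\max}=t_U$ and
$\|f(t)\|\le\|f_0\|\exp\big(2U(0)^{1-a}N(0)\,t\big)$.
\end{proposition}

\begin{proof}
Use $\int xf\,dx\le U(0)^{1-a}N(0)$ in \eqref{gron}.
\end{proof}

\section{Regularity of the solutions}\label{s:reg}

For $a>1$ the integral in \eqref{gron} is not controlled by the number of
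atoms. The main result of this section is that it nevertheless stays finite.

\begin{theorem}\label{th:reg}
Let $1<a\le2$. For every ramp and every admissible datum, $t_{\max}=t_U$.
\end{theorem}

We assume $1<a\le2$ in the whole section. Let $f$ be strictly positive and
Lipschitz on $[0,U]$ and zero for $x>U$. For $0<\delta\le U$ we set
$\beta=f'/f$ and
\begin{gather*}
I_\delta=\int_0^\delta x^{a+1}\beta^2f\,dx,\qquad
P_\delta[h]=\int_0^\delta x^{a+1}\big(2\beta h'-\beta^2h\big)\,dx,\\
Z_\delta=\delta^{1-a}\int\min\{x,\delta\}^af\,dx .
\end{gather*}
Thus $I_\delta$ is the Fisher information below the energy $\delta$, and
$P_\delta[h]$ is its derivative in the direction $h$. The quantity $Z_\delta$
has the dimension of a collision rate.

\begin{proposition}\label{pr:fisher}
Suppose that $\Gamma\ge1$ and
\begin{equation}\label{harn}
f(y)\le\Gamma f(x)\qquad\text{whenever }\ \delta/4\le x\le\delta,\quad
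x/2\le y\le x .
\end{equation}
There is a numerical constant $C$ such that, for every $\varepsilon>0$,
\begin{equation}\label{fisher}
P_\delta\big[\Col[f]\big]\le\varepsilon I_\delta
+C\delta^{a-2}\big(Z_\delta^2+\varepsilon^{-1}\Gamma^2Z_\delta^3\big).
\end{equation}
\end{proposition}

\begin{remark}
Since $Z_\delta\le\delta^{1-a}N$, the last term in \eqref{fisher} does not see
how the atoms are distributed at energies much smaller than $\delta$. It stays
bounded even if these atoms collide arbitrarily fast.
\end{remark}

\subsection{Two auxiliary inequalities}

The first one is a Hardy inequality.

\begin{lemma}\label{le:hardy}
We have
\begin{equation}\label{hardy}
\delta^{a-2}\int_0^\delta xf\,dx\le\int_0^\delta x^{a-1}f\,dx
\le I_\delta+6\,\delta^{a-2}Z_\delta .
\end{equation}
\end{lemma}

\begin{proof}
The first inequality holds because $a\le2$. Integrating the derivative of
$x^a(1-x/\delta)f$ over $[0,\delta]$ gives
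\[
a\int_0^\delta x^{a-1}f-\frac{a+1}\delta\int_0^\delta x^af
\le\int_0^\delta x^a|\beta|f
\le\frac12\int_0^\delta x^{a-1}f+\frac12I_\delta .
\]
We conclude using $\int_0^\delta x^af\le\delta^{a-1}Z_\delta$.
\end{proof}

The second one concerns the redistribution of energy within a pair of atoms.
Let $\theta\in(0,1/2)$ be the fraction of the total energy carried by the less
energetic atom. Put $q(\theta)=\theta(1-\theta)$ and
\[
\B\Phi(\theta)=\int_0^{1/2}j(\theta,\omega)\big(\Phi(\omega)-\Phi(\theta)\big)\,d\omega,
\qquad j(\theta,\omega)=\frac{\min\{\theta,\omega\}^a}{q(\theta)^a}.
\]
Writing $[\varphi]=\varphi(\omega)-\varphi(\theta)$, we have
\begin{equation}\label{sym}
\int_0^{1/2}q^a\,\varphi\,\B\psi\,d\theta
=-\iint_{\theta<\omega}\theta^a\,[\varphi]\,[\psi]\,d\theta\,d\omega .
\end{equation}

\begin{lemma}\label{le:ang}
Let $\Phi$ be strictly positive and Lipschitz on $[0,1/2]$, and let
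$p=\Phi'/\Phi$. Define
\[
Y=\int_0^{1/2}q^{a+1}\big(2p\,(\B\Phi)'-p^2\,\B\Phi\big)\,d\theta,\qquad
D=\iint_{\theta<\omega}\frac{\theta^a\,[\Phi]^2}{\Phi(\theta)+\Phi(\omega)}
\,d\theta\,d\omega .
\]
Then $Y\le-3D$.
\end{lemma}

\begin{proof}
Let $n(\theta)=\int_0^{1/2}j(\theta,\omega)\,d\omega
=(1-\theta)^{-a}\big(\frac12-\frac{a\theta}{a+1}\big)$. We differentiate
$\B\Phi$ and write $[\Phi]$ as the integral of $\Phi'$. This gives
\begin{equation}\label{dB}
(\B\Phi)'(\theta)=-n(\theta)\Phi'(\theta)
+\int_0^{1/2}h(\theta,\omega)\Phi'(\omega)\,d\omega,
\end{equation}
with the bounded kernel
\[
h(\theta,\omega)=\frac{a\,(\frac12-\omega)}{(1-\theta)^{a+1}}\quad(\omega>\theta),
\qquad
h(\theta,\omega)=\frac a{a+1}\,\frac{(1-2\theta)\,\omega^{a+1}}{q(\theta)^{a+1}}
\quad(\omega<\theta).
\]
Therefore
\[
Y=-\int q^{a+1}np^2\Phi\,d\theta
+\iint q(\theta)^{a+1}\big(2h\,p(\theta)p(\omega)-j\,p(\theta)^2\big)\Phi(\omega)
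\,d\omega\,d\theta .
\]
The bracket is at most $p(\omega)^2h^2/j$. Hence
$Y\le-\int_0^{1/2}\Lambda p^2\Phi\,d\omega$, where
\begin{align*}
\Lambda(\omega)&=q(\omega)^{a+1}n(\omega)
-\int_0^{1/2}q(\theta)^{a+1}\frac{h(\theta,\omega)^2}{j(\theta,\omega)}\,d\theta\\
&=\omega^{a+1}(1-\omega)\Big(\frac12-\frac{a\omega}{a+1}\Big)
-a^2d^2\int_0^\omega\frac{\theta^{a+1}}{1-\theta}\,d\theta
-\frac{a^2\omega^{a+2}}{(a+1)^2}\int_\omega^{1/2}
\frac{(1-2\theta)^2}{\theta(1-\theta)}\,d\theta
\end{align*}
and $d=\frac12-\omega$. We estimate the three terms after dividing by
$\omega^{a+1}$.
\begin{itemize}
\item Since $a/(a+1)\le2/3$, the first is at least
$(\frac12+d)(\frac16+\frac23d)=\frac1{12}+\frac12d+\frac23d^2$.
\item Since $a^2\le a+2$ and $\omega d\le1/16$, the second is at most
$2\omega d^2\le d/8$.
\item Since $\omega\le\theta$ and $1-2\theta\le1-\theta$, the third is at most
$\frac49\int_\omega^{1/2}(1-2\theta)\,d\theta=\frac49d^2$.
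\end{itemize}
Thus $\Lambda(\omega)\ge\frac38(\frac12-\omega)\,\omega^{a+1}$.

On the other hand, for $\theta<\omega$ the Cauchy--Schwarz inequality gives
\[
\frac{[\Phi]^2}{\Phi(\theta)+\Phi(\omega)}\le2\big[\sqrt\Phi\,\big]^2
\le\frac{\omega-\theta}2\int_\theta^\omega p^2\Phi
\le\frac14\int_\theta^\omega p^2\Phi .
\]
By Fubini's theorem and $a+1\ge2$, we get
$D\le\frac18\int_0^{1/2}(\frac12-\omega)\,\omega^{a+1}p^2\Phi\,d\omega$. The
lemma follows.
\end{proof}

\subsection{The localized estimate for the Fisher information}

\begin{proof}[Proof of Proposition \ref{pr:fisher}]
We write $I=I_\delta$ and $Z=Z_\delta$. From the definition of $Z$,
\begin{equation}\label{Zb}
\int_0^\delta x^af\,dx\le\delta^{a-1}Z,\qquad
\int_{\delta/4}^\infty f\,dx\le\frac{16Z}\delta .
\end{equation}
Let $\zeta(s)$ be equal to $1$ for $s\le\delta/2$, equal to $0$ for
$s\ge\delta$, and linear in between. We decompose $\Col=\Col_1+\Col_2$ by
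inserting in \eqref{col} the factors $\zeta(y+z)^2$ and $1-\zeta(y+z)^2$
respectively.

\medskip
\textbf{Step 1: collisions with small total energy.}
On the triangle $x,y>0$, $x+y<\delta$, let $\Phi(x,y)=f(x)f(y)$ and
$u=\log\Phi$. We use the coordinates $s=x+y$ and $\theta=\min\{x,y\}/s$. Taking
the energy of the collision partner of $x$ as a variable in \eqref{col}, we find
\[
\Col_1(x)=\int\Psi(x,y)\,y^a\,dy,\qquad
\Psi=\kappa(s)\,\B\Phi,\qquad\kappa(s)=2\zeta(s)^2s^{1-a}.
\]
Here $\B$ acts on $\theta$ at fixed $s$, and $\Psi=0$ for $s\ge\delta$.

The functions $\partial_s\Phi$ and $s^{-1}\partial_\theta\Phi$ are bounded. By
\eqref{dB}, $\Psi$ is therefore locally Lipschitz and
$|\nabla\Psi|=O(s^{1-a})$, so we can differentiate under the integral sign.
Since $u_x=\beta(x)$, $u_y=\beta(y)$ and $\Psi$ is symmetric,
\[
P_\delta[\Col_1]=\frac12\iint(xy)^a
\Big(2\,(xu_x\Psi_x+yu_y\Psi_y)-(xu_x^2+yu_y^2)\,\Psi\Big)\,dx\,dy .
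\]
On each half of the triangle we have $(xy)^adx\,dy=s^{2a+1}q^a\,ds\,d\theta$ and
\[
x\,\varphi_x\psi_x+y\,\varphi_y\psi_y
=s\,\varphi_s\psi_s+\frac qs\,\varphi_\theta\psi_\theta .
\]
Consequently
\[
P_\delta[\Col_1]=\int_0^\delta s^{2a}\big(s^2X+\kappa Y\big)\,ds,\qquad
X=\int_0^{1/2}q^a\big(2u_s\Psi_s-u_s^2\Psi\big)\,d\theta,
\]
where $Y$, and $D$ below, are the quantities of Lemma \ref{le:ang} for
$\Phi(s,\cdot)$.

We have $\Psi_s=\kappa'\,\B\Phi+\kappa\,\B(u_s\Phi)$ and
$2[u_s][u_s\Phi]-[u_s^2][\Phi]=[u_s]^2(\Phi(\theta)+\Phi(\omega))$. Then
\eqref{sym} yields
\[
X=-\iint_{\theta<\omega}\theta^a
\Big(\kappa\,[u_s]^2\big(\Phi(\theta)+\Phi(\omega)\big)
+2\kappa'\,[u_s][\Phi]\Big)\,d\theta\,d\omega
\le\frac{\kappa'^2}\kappa\,D .
\]
Since $|1-a|\le1$ and $|s\zeta'|\le2$,
\[
\frac{s^2\kappa'^2}\kappa=2s^{1-a}\big((1-a)\zeta+2s\zeta'\big)^2
\le2\kappa+64\,s^{1-a}\,1_{\{s\ge\delta/2\}} .
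\]
By Lemma \ref{le:ang}, $2\kappa D+\kappa Y\le0$. Moreover
$D\le\frac12\int\theta^a\Phi\,d\theta\le2\int q^a\Phi\,d\theta$. Using
\eqref{Zb} we arrive at
\begin{equation}\label{low}
P_\delta[\Col_1]\le64\int_{\delta/2}^\delta s^{a+1}D\,ds
\le C\delta^{-a}\Big(\int_0^\delta x^af\,dx\Big)^2\le C\delta^{a-2}Z^2 .
\end{equation}

\medskip
\textbf{Step 2: the remaining collisions.}
Write $\Col_2=G_2-\nu_2f$, where $G_2$ and $\nu_2$ are given by \eqref{Gnu} with
the additional factors $1-\zeta(y+z)^2$ and $1-\zeta(x+y)^2$. In these
collisions one of the two atoms has energy at least $\delta/4$.

By \eqref{Kb}, the derivative in $x$ of $(1-\zeta(x+y)^2)K(x,y)$ is bounded by
$C\max\{y,\delta\}^{-a}$. Hence $|\nu_2'|\le CZ/\delta$. In the last term of
\eqref{dW} we have $s<2x$, so this term contributes to $G_2'$ only if
$x\ge\delta/4$. Then \eqref{H}, \eqref{harn} and \eqref{Zb} give
\[
|G_2'|\le\frac ax\,G_2+\frac{C\Gamma Z}\delta\,f\qquad\text{on }(0,\delta).
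\]
Since $G_2,\nu_2\ge0$, it follows that
\begin{align*}
2\beta\Col_2'-\beta^2\Col_2
&=2\beta G_2'-\beta^2G_2-2\beta\nu_2'f-\nu_2\beta^2f\\
&\le\frac{a^2}{x^2}\,G_2+\frac\varepsilon2\,\beta^2f
+\frac{C\Gamma^2Z^2}{\varepsilon\delta^2}\,f .
\end{align*}
Multiplying by $x^{a+1}$ and integrating, we obtain
\begin{equation}\label{high}
P_\delta[\Col_2]\le a^2\int_0^\delta x^{a-1}G_2\,dx+\frac\varepsilon2I
+C\varepsilon^{-1}\Gamma^2\delta^{a-2}Z^3 .
\end{equation}

It remains to estimate the integral in \eqref{high}. We have
\[
\int_0^\delta x^{a-1}W\,dx\le\min\{m,\delta\}^a\Big(1+\log_+\frac\delta m\Big)
\le\min\{m,\delta\}^a+\delta^{1/2}m^{a-1/2}\,1_{\{m<\delta\}} .
\]
We use $M\ge\delta/4$, the bounds \eqref{Zb}, the Cauchy--Schwarz inequality
and Lemma \ref{le:hardy} to get
\begin{align*}
a^2\int_0^\delta x^{a-1}G_2\,dx
&\le\frac{CZ}\delta\Big(\delta^{a-1}Z
+\delta^{a/2}Z^{1/2}\big(I+6\delta^{a-2}Z\big)^{1/2}\Big)\\
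&\le\frac\varepsilon2I+C\delta^{a-2}\big(Z^2+\varepsilon^{-1}Z^3\big).
\end{align*}
Together with \eqref{low} and \eqref{high} this proves \eqref{fisher}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:reg}]
Suppose that $t_{\max}<t_U$ and let $\delta=U(t_{\max})>0$. The constants below
are independent of $t<t_{\max}$. We have $N(t)\le N(0)$, so $Z_\delta\le C$. By
\eqref{nub}, $G$ and $\nu$ are bounded for $x\ge\delta/8$. Then \eqref{duh}
gives $C^{-1}\le f\le C$ on $[\delta/8,\delta]$, and \eqref{harn} holds with a
fixed $\Gamma$.

On compact subintervals of $[0,t_{\max})$, the functions $f$ and
$\partial_tf=\Col$ are uniformly Lipschitz in $x\in[0,\delta]$, and $f$ is
bounded away from zero there. Hence $I_\delta$ is absolutely continuous in time
and, by Proposition \ref{pr:fisher},
\[
\frac{d}{dt}I_\delta=P_\delta[\Col]\le I_\delta+C .
\]
Thus $I_\delta$ is bounded on $[0,t_{\max})$. By Lemma \ref{le:hardy} and
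$\int_\delta^\infty xf\le\delta^{1-a}N$, so is $\int xf\,dx$. Now \eqref{gron}
shows that $\|f(t)\|$ is bounded, which contradicts Proposition \ref{pr:loc}.
\end{proof}

\section{Self-similar profiles}\label{s:prof}

We look for solutions of the form $f(t,x)=A(t)F(x/U(t))$, where $F$ vanishes
outside $[0,1]$. For them $T\propto U$ and $N\propto AU^{a+1}$. The relation
$T\propto N^\alpha$ therefore means
\begin{equation}\label{ansatz}
f(t,x)=A_0\,U(t)^{-b}\,F\Big(\frac x{U(t)}\Big),\qquad b=a+1-\frac1\alpha .
\end{equation}
Since $\Col[f]=A^2U^2\,\Col[F](\cdot/U)$, this function solves \eqref{eq} if
\begin{equation}\label{ode}
\dot U=-A_0\,U^{3-b}
\end{equation}
and
\begin{equation}\label{prof}
xF'+bF=\Col[F]\qquad\text{on }(0,1].
\end{equation}
In this section $N$, $E$, $J_j$, $G$, $\nu$, $I_\delta$ and $Z_\delta$ refer to
$F$, with $U=1$. We will prove the following result.

\begin{theorem}\label{th:prof}
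Let $1<a\le2$ and $\alpha>1$. Then \eqref{prof} has a solution $F$ which is
strictly positive and Lipschitz on $[0,1]$. It satisfies
\begin{equation}\label{TU}
\frac1{1+\alpha}\le\frac EN\le\frac2{1+\alpha}.
\end{equation}
\end{theorem}

\begin{remark}
By \eqref{TU}, the ratio between the threshold and the temperature is at most
$1+\alpha$. Thus the theorem covers shallow traps, and it is not a perturbation
of the equilibrium. The hypothesis $\alpha>1$ is equivalent to $b>a$, which is
the condition under which the left-hand side of \eqref{prof} controls the Fisher
information.
\end{remark}

We add a constant source $\sigma\ge0$ and consider
\begin{equation}\label{profs}
xF'+bF=\Col[F]+\sigma\qquad\text{on }(0,1].
\end{equation}
Let $\mathcal P$ be the cone of nonnegative functions in $C[0,1]$, extended by
zero for $x>1$. For $F\in\mathcal P$ define
\begin{equation}\label{map}
\Map_\sigma F(x)=\int_0^1u^{b-1}
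\exp\Big(-\int_u^1\nu[F](xv)\,\frac{dv}v\Big)\big(G[F](xu)+\sigma\big)\,du .
\end{equation}
This is the bounded solution $\tilde F$ of
$x\tilde F'+(b+\nu[F])\tilde F=G[F]+\sigma$. The map
$(\sigma,F)\mapsto\Map_\sigma F$ is continuous from $[0,\infty)\times\mathcal P$
to $\mathcal P$. By Lemma \ref{le:lip} it sends bounded sets to bounded sets of
Lipschitz functions, so it is compact.

A nonzero fixed point $F$ solves \eqref{profs}. It is strictly positive on
$[0,1]$, because $G$ is continuous and $G(0)=(\int F)^2>0$. Both $F$ and, by the
equation, $xF'$ are Lipschitz.

In the next two lemmas $F=\Map_\sigma F$ is a nonzero fixed point, and the
positive constants $c$, $c_j$, $C$ depend only on $a$ and $\alpha$.

\begin{lemma}\label{le:mass}
We have $N+\sigma\le C$. If $\sigma=0$, then \eqref{TU} holds.
\end{lemma}

\begin{proof}
We multiply \eqref{profs} by $x^a$ and by $x^{a+1}$, and we use Lemma
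\ref{le:basic}(iii):
\[
\frac N\alpha+\frac\sigma{a+1}=F(1)+J_0,\qquad
\Big(1+\frac1\alpha\Big)E+\frac\sigma{a+2}=F(1)+J_1 .
\]
For $\sigma=0$, the inequalities $J_0\le J_1\le2J_0$ give \eqref{TU}. In general
they give
\[
\Big(1+\frac1\alpha\Big)E\ge\frac N\alpha+\frac\sigma{(a+1)(a+2)} .
\]
Since $E\le N$, we deduce
\begin{equation}\label{three}
E\ge\frac N{1+\alpha},\qquad\sigma\le CN,\qquad J_0\le CN .
\end{equation}

It remains to bound $N$, and we can assume $N\ge1$. Let $r=1/(2(1+\alpha))$.
Then $2rN\le E\le rN+\int_r^1F$, so $G(r)\ge r^2N^2$ by \eqref{Gb}. We restrict
the integral in \eqref{map} to $u\ge1/2$, and use \eqref{nub} and the
monotonicity of $G$. With $B=b+N(x/2)^{1-a}$ this gives
\begin{equation}\label{FG}
F(x)\ge G(x)\int_{1/2}^1u^{B-1}\,du\ge\frac{G(x)}{2B}\ge\frac{c\,G(x)}N
\qquad\text{for }\frac r2\le x\le1 .
\end{equation}
Suppose that $G(\ell)\ge c_jN^2$ for some $\ell\in[r,1]$. By \eqref{FG},
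$F\ge cc_jN$ on $[7\ell/8,\ell]$, and Lemma \ref{le:basic}(ii) gives
$G(3\ell/2)\ge c_{j+1}N^2$. We start from $\ell=r$ and replace $\ell$ by
$\min\{3\ell/2,1\}$ at each step. After a number of steps depending only on
$\alpha$ we obtain $G(3/2)\ge cN^2$. Therefore
$J_0\ge\frac12G(3/2)\ge cN^2$, and \eqref{three} implies $N\le C$.
\end{proof}

\begin{lemma}\label{le:sup}
We have $\|F\|\le C$.
\end{lemma}

\begin{proof}
\textbf{Step 1: the Fisher information.}
Let $\beta=F'/F$. Substituting $\Col=xF'+bF-\sigma$, we find almost everywhere
\[
2\beta\Col'-\beta^2\Col=x(\beta^2F)'+(b+2)\beta^2F+\sigma\beta^2 .
\]
We multiply by $x^{a+1}$ and integrate by parts over $(0,\delta)$. The boundary
term vanishes at $0$ and is nonnegative at $\delta$. Hence
$P_\delta[\Col]\ge(b-a)I_\delta$. Proposition \ref{pr:fisher} with
$\varepsilon=(b-a)/2>0$ and Lemma \ref{le:hardy} then give
\begin{equation}\label{key}
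\int_0^\delta xF\,dx\le C\big(Z_\delta+Z_\delta^2+\Gamma_\delta^2Z_\delta^3\big),
\qquad0<\delta\le1 .
\end{equation}
Here $\Gamma_\delta$ is any constant allowed in \eqref{harn}. Since
$xF'\ge-(b+\nu)F$, we can take
\[
\log_2\Gamma_\delta=b+\sup_{[\delta/8,\delta]}\nu .
\]

\textbf{Step 2: the collision rate.}
Take $\delta=1$. Then $Z_1=N\le C$, and $\Gamma_1\le C$ by \eqref{nub}. Thus
\eqref{key} gives $\int_0^1xF\,dx\le C$. By \eqref{nub} again, $\nu\le C$ on all
of $[0,1]$, so that $\Gamma_\delta\le C$ for every $\delta$. Moreover
\[
Z_\delta=\int_0^1\min\Big\{\Big(\frac x\delta\Big)^{a-1},\frac\delta x\Big\}
\,xF\,dx\le C .
\]
Using \eqref{key} once more, and Fubini's theorem, we obtain
\begin{equation}\label{small}
\int_0^\delta xF\,dx\le CZ_\delta,\qquad
\int_0^1Z_\delta\,\frac{d\delta}\delta\le\frac a{a-1}\int_0^1xF\,dx\le C .
\end{equation}

\textbf{Step 3: the supremum.}
Since $\int_0^1d\delta/\delta=\infty$, \eqref{small} provides
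$\delta_0=\delta_0(a,\alpha)>0$ such that $\int_0^{\delta_0}xF\,dx\le b/8$. By
\eqref{map} and \eqref{Gb},
\[
b\|F\|\le2\Big(\int_0^{\delta_0}F\Big)^2+2\Big(\int_{\delta_0}^1F\Big)^2+\sigma
\le\frac b2\|F\|+2\delta_0^{-2a}N^2+\sigma .
\]
Lemma \ref{le:mass} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:prof}]
We use the fixed point index for compact maps of the cone $\mathcal P$
\cite{Am}, in the manner of \cite{FLN}. This index is additive, it is invariant
under compact homotopies without fixed points on the boundary, it vanishes in
the absence of fixed points, and it equals $1$ for the zero map on the sets
$\mathcal P_R=\{F\in\mathcal P:\|F\|<R\}$.

By \eqref{map} and \eqref{Gb}, $\|\Map_0F\|\le\|F\|^2/b$, and $b>1$. Hence the
maps $\lambda\Map_0$, $0\le\lambda\le1$, have no fixed point with $\|F\|=1$, and
the index of $\Map_0$ on $\mathcal P_1$ is $1$.

By Lemmas \ref{le:mass} and \ref{le:sup} there is $R>1$ such that all the fixed
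points of all the maps $\Map_\sigma$ lie in $\mathcal P_R$, and $\Map_\sigma$
has no fixed point if $\sigma$ is large. (The function $F=0$ is not a fixed
point if $\sigma>0$.) Hence the index of $\Map_0$ on $\mathcal P_R$ is $0$.

It follows that $\Map_0$ has a fixed point with $1<\|F\|<R$. As noted after
\eqref{map}, it is a strictly positive Lipschitz solution of \eqref{prof}, and
\eqref{TU} was proved in Lemma \ref{le:mass}.
\end{proof}

\section{Applications: runaway evaporation}\label{s:run}

\subsection{Self-similar collapse}

\begin{theorem}\label{th:ss}
Let $1<a\le2$, $\alpha>1/(a-1)$ and $t_*>0$, and let $b=a+1-1/\alpha$. Then
$b>2$, and there is a strictly positive Lipschitz function $F$ on $[0,1]$ such
that
\[
U(t)=(t_*-t)^{\frac1{b-2}},\qquad
f(t,x)=\frac{U(t)^{-b}}{b-2}\,F\Big(\frac x{U(t)}\Big)
\]
is a solution of \eqref{eq} on $[0,t_*)$. It satisfies exactly
\[
T\propto U\propto N^\alpha,\qquad\|f(t)\|\propto(t_*-t)^{-\frac b{b-2}},\qquad
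\bar\nu\propto\frac1{t_*-t}.
\]
\end{theorem}

\begin{proof}
Since $a\le2$ we have $\alpha>1$, and Theorem \ref{th:prof} provides $F$. The
ramp solves \eqref{ode} with $A_0=1/(b-2)$. The scaling laws follow from
\eqref{ansatz}, with $\bar\nu\propto U^{2-b}$.
\end{proof}

\begin{remark}
For the harmonic trap we obtain, for each $\alpha>1$, a solution with
\[
T\propto(t_*-t)^{\frac\alpha{\alpha-1}},\qquad
N\propto(t_*-t)^{\frac1{\alpha-1}},\qquad
\|f\|\propto(t_*-t)^{-\frac{3\alpha-1}{\alpha-1}} .
\]
\end{remark}

\begin{remark}
The range of $\alpha$ is optimal. Consider any solution of the form
\eqref{ansatz}, with $U$ differentiable and $F\not\equiv0$ Lipschitz, which
becomes unbounded in finite time. Then $b>0$, so $xF'+bF\not\equiv0$, and the
equation forces $\dot U$ to be a constant multiple of $U^{3-b}$. Hence $U$ can
vanish in finite time only if $b>2$, which is \eqref{crit}.
\end{remark}

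\subsection{Runaway from arbitrary initial data}

Let $a>1$ and $\alpha>1/(a-1)$. Fix $U(0)>0$ and an admissible datum. We define
the ramp and the solution together. Starting from $t_0=0$, and writing
$N_n=N(t_n)$ and $T_n=T(t_n)$, we set
\begin{equation}\label{rule}
t_{n+1}=t_n+\frac{T_n^{a-1}}{N_n},\qquad
U(t)=U_n:=\min\{U(0),(1+\alpha)T_n\}\quad\text{for }t_n<t\le t_{n+1}.
\end{equation}
In words, the threshold is placed at a fixed multiple of the temperature and is
kept there for one collision time.

\begin{theorem}\label{th:run}
Let $a>1$ and $\alpha>1/(a-1)$. For every admissible datum, the rule
\eqref{rule} defines a ramp and a solution on a bounded interval $[0,t_*)$, and
$\|f(t)\|\to\infty$ as $t\to t_*$. If $a\le2$, then $t_*=\lim t_n$ and, as
$t\to t_*$,
\begin{equation}\label{concl}
T\to0,\qquad N\ge c\,T^{1/\alpha},\qquad
\|f\|\ge c\,T^{-b},\qquad\bar\nu\ge c\,T^{2-b},
\end{equation}
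where $b=a+1-1/\alpha>2$ and $c>0$ depends on $a$, $\alpha$ and $f_0$.
\end{theorem}

\begin{proof}
If the solution ceases to exist in one of the intervals $(t_n,t_{n+1}]$, then
$\|f\|$ diverges at a finite time, by the continuation criterion of Proposition
\ref{pr:loc}. By Theorem \ref{th:reg} this cannot happen if $a\le2$. It is
therefore enough to prove $\lim t_n<\infty$ and \eqref{concl} assuming that the
construction never stops.

\medskip
\textbf{Step 1: efficiency.}
Suppose that $U_n\ge(1+\gamma)T_n$ with $\gamma>0$. For $t\in(t_n,t_{n+1}]$ put
$\lambda=N(t)/N_n\in(0,1]$. By \eqref{mom} and Bernoulli's inequality,
\begin{equation}\label{eff}
\frac{T(t)}{T_n}\le\frac{1-(1+\gamma)(1-\lambda)}\lambda\le\lambda^\gamma .
\end{equation}
Let $\gamma_0=\min\{\alpha,U(0)/T_0-1\}>0$. By induction, \eqref{eff} shows that
$T_n$ and $U_n$ are nonincreasing and that
$(1+\gamma_0)T_n\le U_n\le(1+\alpha)T_n$ for all $n$. In particular $U$ is a
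ramp.

\medskip
\textbf{Step 2: cooling in one collision time.}
We claim that $T_{n+1}\le\vartheta T_n$, where $\vartheta<1$ depends only on
$a$, $\alpha$ and $\gamma_0$. By \eqref{scal} we can assume $U_n=N_n=1$. Then
$T_n\ge4r$, where $r=1/(4(1+\alpha))$, and the interval $(t_n,t_{n+1}]$ has
length $\tau\ge(4r)^{a-1}$. Let $\rho=T_{n+1}/T_n$. By \eqref{eff},
$\rho\le N_{n+1}^{\gamma_0}$.

If $E(t_{n+1})\le T_n/2$, then $\rho N_{n+1}\le1/2$. Hence
$\rho^{1+1/\gamma_0}\le1/2$, and the claim follows.

Otherwise $2r\le E(t)\le r+\int_r^1f$ in the whole interval, so that
$G(t,r)\ge r^2$ there by \eqref{Gb}. By \eqref{nub}, $\nu\le(r/2)^{1-a}$ on
$[r/2,1]$. Suppose that $G(t,\ell)\ge c_j$ for some $\ell\in[r,1]$ and all
$t\in(t',t_{n+1}]$. Given $h>0$, formula \eqref{duh} and the monotonicity of $G$
give a positive lower bound for $f$ on $[7\ell/8,\ell]$ for $t\ge t'+h$. By
Lemma \ref{le:basic}(ii), $G(t,3\ell/2)\ge c_{j+1}$ at these times, where
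$c_{j+1}>0$ depends only on $c_j$, $h$, $a$ and $\alpha$.

As in Lemma \ref{le:mass}, we reach the energy $3/2$ in a number $k$ of steps
depending only on $\alpha$. Choosing $h=(4r)^{a-1}/(2k)$, we get
$J_0\ge\frac12G(t,3/2)\ge c$ during a time at least $\tau/2$. By \eqref{mom},
$N_{n+1}\le1-c\tau/2$, and the claim follows in this case too.

\medskip
\textbf{Step 3: conclusion.}
By Step 2, $T_n\le\vartheta^nT_0$, so $U_n=(1+\alpha)T_n$ for all $n$ larger
than some $n_0$. For these $n$ we can take $\gamma=\alpha$ in \eqref{eff}.
Iterating this inequality gives $N(t)\ge cT(t)^{1/\alpha}$. Therefore
\[
t_{n+1}-t_n\le CT_n^{\,a-1-1/\alpha}\le C\vartheta^{(b-2)n},
\]
and $t_*=\lim t_n<\infty$. Also $T(t)\le T_n$ for $t\ge t_n$, so $T\to0$.

Finally, at least half of the atoms have energy at most $2T$. This implies
$\|f\|\ge cNT^{-a-1}$ and, by the lower bound in \eqref{Kb},
$\bar\nu\ge cNT^{1-a}$. Together with $N\ge cT^{1/\alpha}$ this gives
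\eqref{concl}.
\end{proof}

\section{Entropy formulas}\label{s:ent}

The growth of the phase space density affects the bulk of the gas, and not only
the maximum of $f$. To see this, let $S=-\int x^af\log f\,dx$ be the entropy of
the trapped atoms. For given $N$ and $E$, the unique maximizer of $S$ is a
Boltzmann distribution on $(0,\infty)$. Computing its entropy, we obtain
\begin{equation}\label{ent}
\frac SN\le\log\frac{T^{a+1}}N+C_B,\qquad
C_B=\log\int_0^\infty x^ae^{-x}dx+(a+1)\big(1-\log(a+1)\big).
\end{equation}
Whenever \eqref{concl} holds we have $T^{a+1}/N\le CT^b$. Hence the entropy per
atom tends to $-\infty$ in finite time.

For the solutions of Theorem \ref{th:ss}, a change of variables shows that
\eqref{ent} is an equality with a constant $C_F$ in place of $C_B$. We have
$C_F<C_B$, because $F$ has compact support. The analogous formula for
self-similar homoenergetic flows appears in \cite{JNV}. In our case it gives
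\[
\frac SN=\frac b{b-2}\,\log(t_*-t)+\text{const}.
\]

\section{Table of results}

The table refers to admissible data and to a potential of degree $k$ in three
dimensions.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{5.4cm}|c|c|c}
 & $a\le1$ & $1<a\le2$ & $a>2$\\
 & $(k\ge6)$ & $(2\le k<6)$ & $(k<2)$\\ \hline
Solutions are bounded while $U>0$ & yes & yes & not decided here\\
Some ramp makes $\|f\|$ diverge in finite time & never & for all data & for all data\\
Self-similar runaway with a bounded profile & none &
iff $\alpha>\frac1{a-1}$ & not decided here
\end{tabular}
\end{center}

\section{Conclusions}

We have shown that, for $1<a\le2$, runaway evaporation is a property of the
kinetic equation and does not depend on a closure assumption. The criterion
\eqref{crit} gives exactly the range of self-similar runaway solutions. In these
traps the collapse has to be forced: it occurs for every admissible datum under
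the rule \eqref{rule}, and it cannot occur in finite time while the threshold
stays away from zero.

These statements concern the model \eqref{eq}, which neglects inelastic losses
and quantum statistics and assumes that collisions are slow compared with the
motion in the trap. A real gas leaves this regime before the time $t_*$.

Several questions remain open. We have not proved uniqueness or stability of
the profiles, nor that they approach a truncated Boltzmann distribution as
$\alpha\to\infty$. For $a>2$, which includes the linear trap $a=7/2$, the Fisher
information no longer controls the collision rate. In that case Theorem
\ref{th:run} gives the divergence of the phase space density in finite time, but
it does not exclude that this divergence takes place before the temperature
vanishes.

\end{document}
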